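\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ind}{\operatorname{ind}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\numberwithin{equation}{section}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{open}{Open Questions}

\title{Counting wild decomposable\\ univariate polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the polynomials of degree $n$ over a finite field that are compositions of two nonlinear polynomials. When the characteristic $p$ divides $n$, we find the correct main term and bound the relative error by the exponentially small quantity known from the tame case. More precisely, if $n$ has at least three prime factors, we give an explicit approximation and determine its error up to an absolute constant factor. If $n$ is $p$ times another prime, we give the exact number; it contains sporadic terms at the degrees $21$ and $55$.
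\end{abstract}

\section{Introduction}

Different pairs of polynomials should rarely have the same composition, so that there ought to be nearly as many decomposable polynomials as pairs of components. This paper determines the size of the discrepancy over a finite field $\F_q$, whatever its characteristic $p$.

In the \emph{tame} case, where $p$ does not divide the degree $n$, von zur Gathen \cite{G09} approximates the number of decomposables by a simple quantity $\alpha_n$ with an exponentially small relative error, and Ziegler \cite{Z16} computes it exactly. In the \emph{wild} case $p\mid n$, an exact count is known for $n=p^2$, by Blankertz, von zur Gathen \& Ziegler \cite{BGZ}. The general lower bound of \cite{G09} is $\alpha_n(1-2q^{-1})$, which does not improve as $n$ grows. It drops to $\alpha_n/2$, or to about $3\alpha_n/4$ for large $q$ and $n\ne p^2$, when $p$ is the smallest prime divisor of $n$ and divides it exactly twice. That paper asks whether this gap can be closed, and conjectures the existence of a limiting correction factor. See also \cite{G13,G14} and the survey \cite{GZ14}.

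The difficulty lies in the \emph{collisions} $g\circ h=g^*\circ h^*$ that Ritt's Second Theorem does not cover. We do not classify them. Section~\ref{sec:dec} reduces to minimal collisions, whose degrees are restricted by a theorem of Beals, Wetherell \& Zieve \cite{BWZ}. Section~\ref{sec:eq} shows that a composition and logarithmically many coefficients of its left component leave few choices for the right one. It follows that composition at fixed degrees is almost injective. Section~\ref{sec:wild} bounds the minimal wild collisions at arbitrary degrees and is the core of the paper. Section~\ref{sec:two} treats degrees with two prime factors, and Section~\ref{sec:gen} assembles the proof of the following result.

We count monic polynomials with constant coefficient $0$; dropping this normalization multiplies all counts by $q(q-1)$. The bracket $[A]$ is $1$ if $A$ holds and $0$ otherwise, and $\Omega(n)$ is the number of prime factors of $n$, with multiplicity.

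\begin{main}
Let $\F_q$ have characteristic $p$, let $n$ be composite, and let $l$ and $l_1$ be the smallest prime divisors of $n$ and $n/l$, respectively. Let $D_n$ be the set of decomposable monic $f\in\F_q[x]$ of degree $n$ with $f(0)=0$. Set
\begin{gather*}
\alpha_n=(2-[n=l^2])\,q^{l+n/l-2},\qquad
\alpha_n^*=\alpha_n-[l=p]\,q^{n/p-1},\\
\pi_k=q^{k-1}-[p\mid k]\,q^{k/p-1},
\end{gather*}
and define $E_n$ by
\begin{equation}\label{eq:main}
\#D_n=\sum_{\substack{k\mid n\\ 1<k<n}}\pi_k\pi_{n/k}+[p\mid n]\,q^{n/p-1}-E_n .
\end{equation}
\begin{enumerate}
\item If $n\neq p^2$, then $|\#D_n-\alpha_n^*|\le\alpha_n\cdot q^{-n/3l^2}$.
\item If $\Omega(n)\ge3$, then $q^{\theta}/16\le E_n\le Cq^{\theta}$, where $C$ is an absolute constant and
\[
\theta_0=l+l_1+\frac{n}{ll_1}-3,\qquad
\theta=\begin{cases}\theta_0&\text{if } l=p,\\
\max\{\theta_0,\lfloor n/l^2\rfloor+1\}&\text{if } l\ne p.\end{cases}
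\]
\item Let $n=ll_1$ with $l<l_1$. If $p=l$, then $E_n=0$. If $p=l_1$, then
\[
E_n=q^{\lfloor p/l\rfloor+1}-q+[\,n\in\{21,55\}\,]\,(q^2-q).
\]
\end{enumerate}
\end{main}

For $p\nmid n$, part (i) is the last claim in the Main Theorem of \cite{G09}. Thus its tameness hypothesis can be removed once $\alpha_n$ is multiplied by $1-q^{1-p}/2$ in the case $l=p$. This settles the question and the conjecture mentioned above (Corollary~\ref{cor:lim}). Part (ii) identifies all terms of $\#D_n$ that are of larger order than $q^\theta$, and its error bound has the optimal order, uniformly in $q$ and $n$. Together with \cite{G09,BGZ}, part (iii) completes the exact count for $\Omega(n)=2$. Only this part uses the classification of finite simple groups. We do not obtain an exact formula for wild degrees with $\Omega(n)\ge3$.

The counting problem goes back to Giesbrecht \cite{Gie} and was also studied by Bodin, D\`ebes \& Najib \cite{BDN}. The polynomials behind the sporadic terms in (iii) are not new. They occur in the classification by Guralnick \& Zieve \cite{GuZ} of indecomposable polynomials that decompose over an extension field, where the first example of degree $21$ is credited to M\"uller.

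\section{Decompositions}\label{sec:dec}

Throughout, $F$ is $\F_q$ or its algebraic closure, and all counting is over $\F_q$. The constants implied by $\ll$ are absolute. As in \cite{G09}, $f\in F[x]$ is \emph{original} if $f(0)=0$. We write $f_i$ for the coefficient of $x^i$ in $f$, and $P_n$ for the set of monic original polynomials of degree $n$. A \emph{decomposition} of $f\in P_n$ is a pair $(g,h)$ of monic original polynomials of degrees at least $2$ with $f=g\circ h$. The \emph{shift} by $c\in F$ is $f^{[c]}=f(x+c)-f(c)$, and $(g,h)^{[c]}=(g^{[h(c)]},h^{[c]})$.

We call $f$ \emph{separable} if $f'\ne0$, and a \emph{Frobenius composition} otherwise. A composition is separable if and only if both components are. There are $\pi_k\ge q^{k-1}/2$ separable elements in $P_k$. For composite $n$, all $[p\mid n]q^{n/p-1}$ Frobenius compositions in $P_n$ are decomposable. Hence, if $\delta(f)$ denotes the number of decompositions of $f$, then
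\begin{equation}\label{eq:E}
E_n=\sum_{f\in D_n,\ f'\ne0}(\delta(f)-1).
\end{equation}

\begin{fact}[see \cite{Sch}, Chapter 1, and \cite{G90a}]\label{fact:basic}
Let $f\in P_n$.
\begin{enumerate}
\item Each field between $F(f)$ and $F(x)$ equals $F(h)$ for a unique monic original $h$, and $f=g\circ h$ for a unique monic original $g$.
\item If $p\nmid k$, then $f$ has at most one decomposition $(g,h)$ with $\deg g=k$.
\end{enumerate}
\end{fact}

\begin{definition}
A \emph{collision} of degree $n$ is a quadruple $(g,h,g^*,h^*)$ formed by two different decompositions of a separable $f\in P_n$, with $\deg h\le\deg h^*$. It is a \emph{chain} if it has the form $(u\circ w,v,u,w\circ v)$, and \emph{minimal} if $F(h,h^*)=F(x)$ and $F(h)\cap F(h^*)=F(f)$.
\end{definition}

\begin{lemma}\label{lem:core}
\begin{enumerate}
\item A collision that is not a chain has the form $(u\circ g,h\circ v,u\circ g^*,h^*\circ v)$, where $u$ and $v$ are monic original, possibly equal to $x$, and $(g,h,g^*,h^*)$ is a minimal collision, called its \emph{core}.
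\item A minimal collision of degree $N$ has $N=rdab$ and
\begin{equation}\label{eq:type}
k=\deg g=rb,\quad m=\deg h=da,\quad k^*=\deg g^*=ra,\quad m^*=\deg h^*=db,
\end{equation}
where $a\le b$ are coprime, $r\ge1$ is a power of $p$, and $d\le r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We apply Fact~\ref{fact:basic}(i) to the compositum and the intersection of the fields generated by the two right components. This gives the stated form, with $(g,h,g^*,h^*)$ satisfying the two field conditions. For $f=g\circ h$ we have
\begin{equation}\label{eq:mk}
\deg h=[F(h,h^*):F(h)]\le[F(h^*):F(f)]=\deg g^*.
\end{equation}
If $h=x$, the given collision is a chain. Otherwise all four degrees are at least $2$.

(ii) We set $d=\gcd(m,m^*)$ and $r=\gcd(k,k^*)$. Then $km=k^*m^*$ gives \eqref{eq:type}, and \eqref{eq:mk} gives $d\le r$. That $r$ is a power of $p$ is Theorem 4.1 of \cite{BWZ}. Here is a short proof by approximate roots, as used in \cite{KL}. Suppose that a prime $t\ne p$ divides $r$. There is a unique monic $\rho(f)$ of degree $N/t$ with $\deg(f-\rho(f)^t)<N-N/t$, and similarly for $g$ and $g^*$. By uniqueness, $\rho(f)=\rho(g)\circ h=\rho(g^*)\circ h^*$. This lies in $F(f)$, which its degree forbids.
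\end{proof}

We call $(r,d,a,b)$ the \emph{type} of the minimal collision, and use $N,k,m,k^*,m^*$ as in \eqref{eq:type} whenever a type is given. The type is \emph{wild} if $r>1$. A minimal collision is determined by $h$ and $h^*$, so that the number $M=M(r,d,a,b)$ of minimal collisions of a given type satisfies
\begin{equation}\label{eq:triv}
M\le q^{m+m^*-2}.
\end{equation}
The types with $r=1$ are $(1,1,a,b)$ with $2\le a<b$. They are governed by Ritt's Second Theorem, which we use in the version of Zannier \cite{Zan} and the normal form of \cite[Theorem 3.9]{G14}.

\begin{fact}\label{fact:ritt}
Let $b>a\ge2$ be coprime, and $b=sa+j$ with $1\le j<a$. If $p\mid a$, there is no collision with $\deg h=\deg g^*=a$ and $\deg g=b$. If $p\nmid a$, the pairs $(g,h)$ in such collisions are precisely the following, with $c\in F$:
\begin{enumerate}
\item $(x^jw^a,x^a)^{[c]}$, where $w$ is monic of degree $s$ and $jw+axw'\neq0$;
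\item if $p\nmid b$, also $(T_b(x,z^a),T_a(x,z))^{[c]}$, with Dickson polynomials $T_a,T_b$ and $z\in F^\times$.
\end{enumerate}
\end{fact}

Let $R(a,b)$ be the number of these collisions, and assume $p\nmid a$. By Fact~\ref{fact:basic}(ii), each of them is determined by $(g,h)$. In (i), $h$ determines $c$, and then $g$ determines $w$. Every $w$ with $w_{s-1}\ne0$ is admissible, since $p$ cannot divide both $j+as$ and $j+a(s-1)$. Therefore
\begin{equation}\label{eq:R}
q^{\lfloor b/a\rfloor+1}/2\le R(a,b)\le q^{\lfloor b/a\rfloor+1}+[p\nmid b]\,q^2\le2q^{\lfloor b/a\rfloor+1}.
\end{equation}

We will compare numbers of collisions with the sums
\[
S_t(n)=\sum_{\substack{n=n_1\cdots n_t\\ n_1,\dots,n_t\ge2}}q^{n_1+\dots+n_t-t}
\]
over ordered factorizations. In particular, there are at most $S_3(n)$ chains of degree $n$.

\begin{lemma}\label{lem:S}
For composite $n$ we have $S_2(n)\le4q^{l+n/l-2}$ and $S_{t+1}(n)\le4S_t(n)$. If $\Omega(n)\ge3$, then $S_3(n)\le48q^{\theta_0}$.
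\end{lemma}

\begin{proof}
The integers $k+n/k$ decrease strictly as $k$ runs through the divisors of $n$ from $l$ to $\sqrt n$, which proves the first bound. It implies $S_2(N)\le4q^{N-1}$ for all $N$, and the second bound follows by merging the last two factors. Finally, $l$ divides one of $n_1,n_2,n_3$, so that
\[
S_3(n)\le3\sum_{\substack{k\mid n/l\\1<k<n/l}}q^{k-1}S_2(n/k)\le12q^{l-1}S_2(n/l)\le48q^{\theta_0}.\qedhere
\]
\end{proof}

\section{Equal-degree collisions}\label{sec:eq}

The algorithms in \cite{G90b,G09} recover a right component by comparing coefficients, under certain conditions on the input. We use a variant of this idea that needs no conditions.

We fix an extension of the valuation $-\deg$ to an algebraic closure of $F(x)$, and thus speak of the degree of any algebraic function. Let $\nu(e)$ be the multiplicity of $p$ in the positive integer $e$. For $g\in P_k$ we write $g(x+z)=\sum_i(\partial_ig)(x)z^i$. The least $i\ge1$ with $p\nmid\binom ei$ is $p^{\nu(e)}$, and so we may set
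\[
\mu(g)=\max_{i\ge1}\deg\partial_ig=\max\{e-p^{\nu(e)}\colon g_e\ne0\}.
\]
The \emph{head} of $g$ is $\hat g=\sum_{e>\mu(g)}g_ex^e$. It satisfies $\mu(\hat g)=\mu(g)\ge\deg g'$, and $0\le\mu(g)<k$.

\begin{lemma}\label{lem:head}
\begin{enumerate}
\item The $g\in P_k$ with a given value $\mu=\mu(g)$ have at most $q^{\nu(k)}$ different heads.
\item For $G\in P_k$ and $\Lambda\in F[x]$, at most $k$ polynomials $y\in P_m$ satisfy $\deg(G\circ y-\Lambda)\le\mu(G)\,m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) An exponent $e<k$ occurring in a head satisfies $e-p^{\nu(e)}\le\mu<e$. It is thus the least multiple of $p^{\nu(e)}$ above $\mu$, and is determined by $\nu(e)$. From $k-p^{\nu(k)}\le\mu<e<k$ we obtain $\nu(e)<\nu(k)$.

(ii) Let $\eta_1,\dots,\eta_k$ be the roots of $G(Y)-\Lambda\in F(x)[Y]$. For an indeterminate $z$,
\[
G(y)-\Lambda+\sum_{i\ge1}(\partial_iG)(y)\,z^i=\prod_{1\le j\le k}(z+y-\eta_j).
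\]
If every $y-\eta_j$ had positive degree, then $G(y)-\Lambda$ would have larger degree than every $(\partial_iG)(y)$. But one of these has degree $\mu(G)m$. Hence $\deg(y-\eta_j)\le0$ for some $j$. Two original polynomials with the same $j$ differ by a constant and are equal.
\end{proof}

The lower bounds in \cite{G09} at fixed component degrees lose a factor of about $1-q^{-1}$, and of about $1/2$ when $m=p^{\nu(k)}$. As a first application of the lemma, we make the loss exponentially small in $k+m$.

\begin{theorem}\label{thm:eq}
Let $k,m\ge2$ and $n=km$. The number of separable polynomials $g\circ h$ with $g\in P_k$ and $h\in P_m$ is at most $\pi_k\pi_m$ and at least
\[
\pi_k\pi_m-n^4q^{(k+m)/2+2\nu(k)-1}.
\]
\end{theorem}

\begin{proof}
It suffices to bound the number of unordered colliding pairs. Their cores have types $(r,d,1,1)$ with $r\mid k$, $d\mid m$, and $2\le d\le r$. We order a core so that $\mu(g)\le\mu(g^*)$. Then $\deg(\hat g^*\circ h^*-\hat g\circ h)\le\mu(g^*)d$, so that $h$ and the two heads leave at most $r$ choices for $h^*$. There are thus at most $r^3q^{d-1+2\nu(r)}$ unordered cores, and $q^{k/r+m/d-2}$ choices for $u$ and $v$. By convexity,
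\[
k/r+m/d+d\le(k/r+r/2)+(m/d+d/2)\le(k+m)/2+2.
\]
Summing over the at most $n$ pairs $(r,d)$ gives the claim.
\end{proof}

\section{Wild collisions at arbitrary degrees}\label{sec:wild}

We show that, up to a constant factor, the minimal wild collisions obey the same bound as the chains. For most types, \eqref{eq:triv} is good enough. The following two lemmas deal with the others.

\begin{lemma}\label{lem:p}
We have $M(p,d,1,b)\le(p-1)^2(q-1)\,\pi_d\,q^{b-1}$.
\end{lemma}

\begin{proof}
We write $y\sim z$ for $\deg(y-z)<\deg y$, and begin with a general observation. Let $\gamma=x^p+\sum_{1\le i\le\kappa}\gamma_ix^i$ with $\kappa<p$ and $\gamma_\kappa\ne0$. Suppose that $\gamma(y+z)=\gamma(y)$ for algebraic functions with $\deg y>0$ and $z\ne0$. Then $\deg(y+z)=\deg y$, and
\begin{equation}\label{eq:z}
z^{p-1}=-\sum_{1\le i\le\kappa}\gamma_iB_i(y,y+z),\qquad\text{where } B_i(X,Y)=\frac{X^i-Y^i}{X-Y}.
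\end{equation}
The right hand side has degree at most $(\kappa-1)\deg y$. Hence $\deg z<\deg y$, and then
\begin{equation}\label{eq:zdeg}
z^{p-1}\sim-\kappa\gamma_\kappa y^{\kappa-1},\qquad
0\le\deg z=\frac{\kappa-1}{p-1}\deg y\le\frac{p-2}{p-1}\deg y .
\end{equation}

Now we fix a separable $h\in P_d$, where $2\le d\le p$. We claim that there is an algebraic function $\xi\ne x$ with $h(\xi)=h(x)$, hence of degree $1$, so that
\begin{equation}\label{eq:xi}
\deg(\Delta(\xi)-\Delta(x))>j-\frac{m^*}{p-1}
\quad\text{for all }\Delta\in F[x]\text{ of degree } j\text{ with } d\nmid j.
\end{equation}
If $d<p$, then $(h(xT)-h(x))/x^d$ is congruent to $T^d-1$ modulo elements of negative degree. So we can take $\xi\sim\omega x$ with a primitive $d$th root of unity $\omega$, and the degree in \eqref{eq:xi} equals $j$. If $d=p$, we take any root $\xi\ne x$. Then $0\le\deg(\xi-x)<1$ by \eqref{eq:zdeg}, and $(\Delta(\xi)-\Delta(x))/(\xi-x)\sim j\Delta_jx^{j-1}$. The degree in \eqref{eq:xi} is at least $j-1$, which suffices because $m^*\ge p$.

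Given a minimal collision of our type with this $h$, we set $y=h^*(x)$ and $z=h^*(\xi)-h^*(x)$. The embedding $x\mapsto\xi$ fixes $h$ but not all of $F(h,h^*)=F(x)$, so that $z\ne0$. It also fixes $g\circ h=g^*\circ h^*$, and thus the observation applies with $\gamma=g^*$. We put two collisions into the same class if they have the same $\kappa$ and $\gamma_\kappa$ and if their values of $z$ are equivalent under $\sim$. Since $y$ is monic, \eqref{eq:zdeg} allows at most $(p-1)^2(q-1)$ classes.

Let $(y,z)$ and $(\tilde y,\tilde z)$ come from different collisions in one class, and set $\Delta=y-\tilde y$ and $j=\deg\Delta$, so that $1\le j<m^*$. We subtract the two instances of \eqref{eq:z}. The arguments of $B_\kappa$ differ by $\Delta(x)$ and $\Delta(\xi)$, both of degree $j$, and the terms with $i<\kappa$ have degree at most $(\kappa-2)m^*$. Using $z\sim\tilde z$, we obtain
\[
\deg(z-\tilde z)+(p-2)\deg z=\deg(z^{p-1}-\tilde z^{p-1})\le(\kappa-2)m^*+j .
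\]
By \eqref{eq:zdeg}, this says that $\deg(z-\tilde z)\le j-m^*+\deg z\le j-m^*/(p-1)$. But $z-\tilde z=\Delta(\xi)-\Delta(x)$, and so $d\mid j$ by \eqref{eq:xi}. Within a class, $h^*$ is therefore determined by its coefficients at $x^d,x^{2d},\dots,x^{(b-1)d}$.
\end{proof}

\begin{lemma}\label{lem:mid}
For a wild type with $k^*=p^2$, or with $k^*>p$ and $\nu(k^*)=1$, we have $M\le N^2(q^{e_1}+[k^*=p^2]\,q^{e_2})$, where
\[
e_1=m+\frac kp+\begin{cases}-[p=2]&\text{if } a=1,\\ 2-2[p=2]&\text{if } a\ge2,\end{cases}
\qquad
e_2=p-1+\frac kp+\Bigl\lceil\frac{(p-1)b}{a}\Bigr\rceil .
\]
\end{lemma}

\begin{proof}
As in \cite{G09}, we compare the degrees in $f'=g'(h)h'=(g^*)'(h^*)(h^*)'$. If $g_e\ne0$ and $p\nmid e$, then
\begin{equation}\label{eq:der}
(e-1)m\le\deg f'<(\deg(g^*)'+1)\,m^*.
\end{equation}

We first count the collisions with a fixed value $\mu=\mu(g^*)\ge p$. For $\Lambda=\sum_{e>\mu b/a}g_eh^e$ we have $\deg(\hat g^*\circ h^*-\Lambda)\le\mu m^*$. By Lemma~\ref{lem:head}(ii), at most $k^*$ choices for $h^*$ remain once the following are given.
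\begin{itemize}
\item The $m-1$ free coefficients of $h$.
\item The head of $g^*$. It has at most $2-[p=2]$ free coefficients, by Lemma~\ref{lem:head}(i) and since for $k^*=4$ only the exponent $3$ can lie strictly between $\mu$ and $k^*$.
\item The $g_e$ with $p\mid e$ and $\mu b/a<e<k$. There are at most $k/p-1-\lfloor b/a\rfloor$ of them.
\item The $g_e$ with $p\nmid e$ and $e>\mu b/a$. By \eqref{eq:der}, only $e<(\mu+1)b/a+1$ matters. The number of such $e$ is at most $b$ if $a=1$, and at most $\lfloor b/a\rfloor+2-[p=2]$ if $a\ge2$.
\end{itemize}
These numbers add up to $e_1$. Summing over $\mu$ gives at most $(k^*)^2q^{e_1}$ collisions.

If $\nu(k^*)=1$, then $\mu(g^*)\ge k^*-p\ge p$ and we are done. There remains the case $k^*=p^2$ and $\mu(g^*)<p$. Then $\deg(g^*-x^{p^2})\le p$ and $\deg(g^*)'\le p-2$. By \eqref{eq:der}, a nonzero $g_e$ has $p\mid e$ or $e\le\lceil(p-1)b/a\rceil$. So there are at most $q^{e_2}$ pairs $(g,g^*)$. For each pair, the minimal polynomial of $h^*$ over $F(h)$ corresponds to one of at most $k^*$ irreducible factors of $g^*(Y)-g(X)$. Two minimal collisions with the same factor are related by an automorphism of $F(h,h^*)=F(x)$. It maps $h$ to a monic original polynomial, and hence is $x\mapsto\lambda x+c$ with $\lambda^m=1$ and $h(c)=0$. Each pair thus yields at most $k^*m^2\le N^2$ collisions.
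\end{proof}

\begin{theorem}\label{thm:W}
Let $W_N$ be the number of minimal collisions of degree $N$ and wild type. Then $W_N\le S_2(N)$ if $\Omega(N)=2$, and $W_N\ll S_3(N)$ if $\Omega(N)\ge3$.
\end{theorem}

\begin{proof}
If $\Omega(N)=2$, the only possible type is $(p,d,1,1)$ with $d\le p$, and \eqref{eq:triv} gives $W_N\le q^{p+d-2}\le S_2(N)$.

Now let $\Omega(N)\ge3$. We call an exponent $e$ \emph{small} if there is a factorization $N=n_1n_2n_3$ with all $n_i\ge2$ for which
\[
\sigma=n_1+n_2+n_3-3-e\ge0\quad\text{and}\quad N\le(2\sigma+4)^5.
\]
Then $N^5q^e\le(2\sigma+4)^{25}2^{-\sigma}S_3(N)\ll S_3(N)$. Since there are at most $N^3$ types of degree $N$, all bounds $N^2q^e$ with small $e$ together contribute $\ll S_3(N)$. We distinguish four cases.

\emph{Case 1: $k^*=jp^2$ with an integer $j\ge2$.} We use \eqref{eq:triv} and the factorization $(p,p,jm^*)$. Then $\sigma=2p-1+(j-1)m^*-m\ge p$. If $j\ge3$, then $\sigma\ge jm^*/3$ and $N\le3\sigma^3$. If $j=2$, then $m^*\le\sigma+m\le\sigma+2p^2\le3\sigma^2$ and $N\le6\sigma^4$. So the exponent is small.

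In all other cases, $\nu(k^*)=1$ or $k^*=p^2$.

\emph{Case 2: $r=p$ and $a=1$.} Lemma~\ref{lem:p} gives $M\le p^2q^{d+b-1}\le5q^{p+d+b-3}$, and the types with $b\ge2$ contribute at most $5S_3(N)$. If $b=1$, then $d=d_1d_2<p$ is composite. For the exponent $d$ and the factorization $(p,d_1,d_2)$ we have $\sigma\ge p-d+2\sqrt d-3\ge\sqrt p-1$. Thus $N\le(\sigma+1)^4$, and the exponent is small.

\emph{Case 3: $r=p^2$ and $a=1$.} We use the factorization $(p,p,db)$. For $d<2p$, \eqref{eq:triv} gives $M\le2^{d+1-2p}S_3(N)$, and these types contribute at most $2S_3(N)$. For $d\ge2p$, the exponents $e_1=d+pb-[p=2]$ and $e_2=p-1+(2p-1)b$ of Lemma~\ref{lem:mid} yield
\[
\sigma=p-3+[p=2]+(d-p)(b-1)\quad\text{and}\quad\sigma=p-2+(d-2p+1)b,
\]
respectively. Both are nonnegative and satisfy $p,b\le\sigma+3$. Since $N\le p^4b$, both exponents are small.

\emph{Case 4: $r=p$ and $2\le a<b$.} By \eqref{eq:triv}, the types with $d=1$ have $M\le q^{p+a+b-3}$ and contribute at most $S_3(N)$. Let $2\le d\le p$, so that $N\le p^2b^2$. For $e_1=da+b+2-2[p=2]$ and the factorization $(d,a,pb)$ we find
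\[
\sigma=(p-1)b-(d-1)(a-1)-4+2[p=2]\ge(p-1)(b-a+1)-4+2[p=2]\ge0.
\]
If $a\le p$, then $\sigma+4\ge p+b-a-1$, whence $p,b\le\sigma+5$. If $a>p$, we use $(d,p,ab)$ instead. This increases $\sigma$ by $(a-p)(b-1)$, and then $p<b\le\sigma+1$. In either case $e_1$ is small. The exponent $e_2$ occurs only for $a=p$, where it equals $p-1+2b-\lfloor b/p\rfloor$. The factorization $(d,p,pb)$ gives $\sigma=d-2+(p-2)b+\lfloor b/p\rfloor\ge\lfloor b/2\rfloor$. Thus $p<b\le2\sigma+1$, and $e_2$ is small.
\end{proof}

For the decompositions that dominate the count, we have bounds with explicit constants.

\begin{corollary}\label{cor:dom}
Let $n=ln_0$ be composite with smallest prime divisor $l$. The number of unordered pairs of decompositions that form a collision of degree $n$ is bounded as follows.
\begin{enumerate}
\item Both right components have degree $l$: at most $[p\mid n_0]\,\pi_l^2q^{n_0/p-1}/2$.
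\item Both left components have degree $l$: at most $[l=p][p\mid n_0]\,\pi_l^2q^{n_0/p-1}/2$.
\item $\deg h=\deg g^*=l<n_0$: exactly $R(l,n_0)$ if $l\nmid n_0$, and otherwise at most
\[
\pi_lq^{n_0/l-1}\bigl(\pi_l+[l=p](p-1)^2(q-1)\bigr).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
We apply Lemma~\ref{lem:core}. In (i), $v=x$, and the core is determined by the two right components. Its type is $(r,l,1,1)$ with $r\ge l>1$, so that $\deg u=n_0/r\le n_0/p$. In (ii), $u=x$ and $r=l$, so that $l=p$. Since $d\mid n$ and $2\le d\le p$, we have $d=p$ and $\deg v=n_0/p$. In (iii), let $l\mid n_0$. There are at most $\pi_l^2q^{n_0/l-1}$ chains. Any other collision is minimal with $da=ra=l$, hence has $l=p$ and type $(p,p,1,n_0/p)$, and Lemma~\ref{lem:p} applies.
\end{proof}

\section{Counting at degrees with two prime factors}\label{sec:two}

For $n=lp$ with a prime $l<p$, we have to find all collisions whose right components both have degree $l$. The first two claims below are due to Galois and Burnside. The last one rests on the classification of finite simple groups; see \cite{Fei,Gur}.

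\begin{fact}\label{fact:group}
Let $\Gamma$ be a transitive permutation group of prime degree $p$. If it is solvable, then $\Gamma\le\mathrm{AGL}_1(p)$. Otherwise it is doubly transitive. If some subgroup $V$ of index $p$ is not a point stabilizer, then there are exactly two conjugacy classes of subgroups of index $p$, and one of the following holds.
\begin{enumerate}
\item $p=11$, $\Gamma=\mathrm{PSL}_2(11)$, and $V$ has orbits of lengths $5$ and $6$.
\item $p=(Q^j-1)/(Q-1)$ with $j\ge3$, $\mathrm{PSL}_j(Q)\le\Gamma\le\mathrm{P\Gamma L}_j(Q)$, and $V$ is a hyperplane stabilizer, with orbits of lengths $(Q^{j-1}-1)/(Q-1)$ and $Q^{j-1}$.
\end{enumerate}
\end{fact}

We set $\phi_z=x+z$ for $p=7$ and $\phi_z=x^2+4zx+5z^2$ for $p=11$.

\begin{theorem}\label{thm:lp}
Let $F$ be algebraically closed and $l<p$ a prime. For a collision $f=g\circ h=g^*\circ h^*$ of degree $n=lp$ with $\deg h=\deg h^*=l$, one of the following holds.
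\begin{enumerate}
\item $f$ has a left component of degree $l$, and $h$ is a shift of $x^l$.
\item $(l,p)$ is $(3,7)$ or $(5,11)$, $f$ has no further decomposition, and for some $z\in F^\times$ and $c\in F$, the pair $(h,h^*)$ arises by shifting by $c$ both entries of
\begin{equation}\label{eq:spor}
\bigl(x\phi_z(x^2),\ x\phi_{-z}(x^2)\bigr)\quad\text{or}\quad\bigl(x\phi_z^2,\ x\phi_{-z}^2\bigr).
\end{equation}
\end{enumerate}
Conversely, each pair described in \textup{(ii)} belongs to a collision for which \textup{(ii)} holds.
\end{theorem}

\begin{proof}
All four degrees are prime, so the collision is minimal. We start with an argument of Fried \cite{Fri}. Let $L$ be the splitting field of $g(X)-f$ over $F(f)$. The polynomial $g^*(Y)-f$ is reducible over $F(h)\subseteq L$, since its root $h^*$ has degree $l$ over $F(h)$. Its irreducible factors over the normal extension $L$ have equal degrees, and so it splits there. Thus $x\in L$. The group $\Gamma=\operatorname{Gal}(L/F(f))$ acts faithfully and transitively on the $p$ roots of $g(X)-f$. The stabilizers $U\ne U^*$ of $h$ and $h^*$ have index $p$, and $H=U\cap U^*$ is the stabilizer of $x$.

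If $\Gamma$ is solvable, then $U$ and $U^*$ are point stabilizers in a subgroup of $\mathrm{AGL}_1(p)$, and $H=1$. Hence $L=F(x)$ and $\#\Gamma=lp$. The subgroup of order $p$ yields a left component of degree $l$. The group $U$ is generated by an affine substitution of order $l$, so that $h$ is a shift of $x^l$. This is (i).

Now let $\Gamma$ be nonsolvable, so that $p\ge5$. The orbit of $h$ under $U^*$ has prime length $l\ne p-1$. Hence $U^*$ is not a point stabilizer, and Fact~\ref{fact:group} applies. In its case (ii), both $p$ and $l=(Q^{j-1}-1)/(Q-1)$ are prime. So are then $j$ and $j-1$, whence $j=3$, $l=Q+1$, and $Q=2^i$. An inertia group at infinity has order divisible by $lp$ and a normal subgroup of order $p$. The latter is a Singer group, whose normalizer in $\mathrm{P\Gamma L}_3(Q)$ has order $3ip$. Since $l=2^i+1>i$, we find $l=3$. Thus $(l,p,\Gamma)$ is $(3,7,\mathrm{PSL}_3(2))$ or $(5,11,\mathrm{PSL}_2(11))$.

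These simple groups have no subgroup of index $l$. We have also just seen that different right components of degree $l$ have nonconjugate stabilizers. As there are only two classes, $f$ has no further decomposition.

An inertia group over a finite place has order prime to $p$, since otherwise it would be transitive, and $g$ would be a $p$th power plus a constant. So it is cyclic, and the cycle lengths of a generator $\tau$ on $\Gamma/U$ and on $\Gamma/H$ are the multiplicities in the corresponding fibers of $g$ and $f$. Let $\ind_p\tau$ and $\ind_n\tau$ be the number of points minus the number of cycles in these two actions. Summing over the critical values of $f$, we have
\[
\sum_\tau(\ind_n\tau-l\ind_p\tau)=\deg f'-l\deg g'=\deg h'=l-1.
\]
For $p=7$, $U\cong S_4$ and $H$ is dihedral of order $8$. For $p=11$, $U\cong A_5$ and $H\cong A_4$. Counting fixed cosets gives the following table.
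\[
\begin{array}{c|c|l|l|c}
p&\text{order of }\tau&\text{cycles on }\Gamma/U&\text{cycles on }\Gamma/H&\ind_n\tau-l\ind_p\tau\\\hline
7&2&2^2\,1^3&2^8\,1^5&2\\
7&3&3^2\,1&3^7&2\\
7&4&4\;2\;1&4^4\,2^2\,1&2\\\hline
11&2&2^4\,1^3&2^{26}\,1^3&6\\
11&3&3^3\,1^2&3^{17}\,1^4&4\\
11&5&5^2\,1&5^{11}&4\\
11&6&6\;3\;2&6^8\,3\;2^2&4
\end{array}
\]
Therefore $g$ has exactly one critical value $\beta$, and the fourth row does not occur.

We write $g-\beta=\prod_{1\le i\le j}(x-a_i)^{m_i}$ with distinct $a_i$, where $j\in\{3,5\}$. Then $g'/(g-\beta)=\sum_i m_i/(x-a_i)$ has degree $-j$, so that $\sum_im_ia_i^t=0$ for $0\le t\le j-2$. By an affine substitution we move two roots to $\pm1$, chosen so that the other $j-2$ have a common multiplicity. The first $j-2$ power sums of the latter are then determined, and hence so are these roots. Thus the cycle type determines $g$ up to linear polynomials on both sides. The type $l^2\,1$ gives $x(x^2-1)^l$. Its group is solvable, because its composition with $x^l$ is $(x^p-x)^l$. For each $p$, two types remain.

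Two collisions with the same type have isomorphic fields $L$, by an isomorphism that respects $F(h)$, and $f$ up to a linear polynomial. By Fact~\ref{fact:group} with the two classes interchanged, $U$ permutes transitively the subgroups of index $p$ that meet it in a subgroup of index $l$. So we may assume that the isomorphism also respects $F(h^*)$. It then restricts to an automorphism of $F(x)$ that maps $f$ to a polynomial and is therefore affine. Consequently, the pairs $(h,h^*)$ with nonsolvable $\Gamma$ form at most two orbits under the substitutions $h\mapsto\lambda^{-l}h^{[c]}(\lambda x)$.

The two families in (ii) are such orbits, and they are distinct, since $h-h^*$ has degree $l-2$ in the first and $l-1$ in the second. In both, $h'$ has at least two different roots, which excludes (i). It remains to show that they belong to collisions. In characteristics $7$ and $11$, respectively, we have
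\begin{align*}
x(x^2+2)^2(x^2-4)\circ x\phi_1(x^2)&=x(x^4-1)(x^4+1)^2(x^4-4)^2,\\
x^3(x^2-1)(x^2+4)^3\circ x\phi_1(x^2)&=x^3(x^4+1)\bigl((x^4-1)(x^4+3)(x^8+5x^4+3)\bigr)^3.
\end{align*}
We write either equation as $g\circ h=f$. Then $f$ is separable and $f(\iota x)=\iota^nf(x)$ for $\iota^2=-1$. So $\iota^{-l}h(\iota x)=x\phi_{-1}(x^2)$ is a second right component. All three polynomials are odd. Defining $\tilde f$ by $\tilde f(x^2)=f^2$, and $\tilde g,\tilde h$ likewise, we obtain $\tilde f=\tilde g\circ\tilde h$ with $\tilde h=x\phi_1^2$. Since $\tilde f$ is separable and odd, $-\tilde h(-x)=x\phi_{-1}^2$ completes a collision.
\end{proof}

\begin{corollary}\label{cor:two}
Part \textup{(iii)} of the Main Theorem holds.
\end{corollary}

\begin{proof}
If $p=l$, there are no collisions, by Corollary~\ref{cor:dom} and Fact~\ref{fact:ritt}. Let $n=lp$ with $l<p$. A decomposition with left degree $l$ is unique, and hence exists over $\F_q$ if it exists over the algebraic closure. The $f$ that have one contribute exactly $R(l,p)$ to \eqref{eq:E}. The condition in Fact~\ref{fact:ritt}(i) only excludes $x^jw^l=x^p$, and so $R(l,p)=q(q^{\lfloor p/l\rfloor}-1)$.

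Any other $f$ with $\delta(f)\ge2$ falls under Theorem~\ref{thm:lp}(ii) and contributes $1$. There, the leading coefficient of $h-h^*$ is a nonzero integer multiple of $z$, and the coefficient of $x^{l-1}$ in $h+h^*$ is $2lc$. So $(h,h^*)$ determines $(z,c)$, and is defined over $\F_q$ if and only if $z,c\in\F_q$. In that case $f$, $g$, and $g^*$, being determined by the pair, are also defined over $\F_q$. We obtain $2q(q-1)$ ordered pairs and $q(q-1)$ polynomials $f$.
\end{proof}

\section{Counting at general degrees}\label{sec:gen}

\begin{proof}[Proof of the Main Theorem]
Part (iii) is Corollary~\ref{cor:two}.

(i) The case $p\nmid n$ is in \cite{G09}, so we assume $p\mid n\ne p^2$. Then $n\ne l^2$. We set $n_0=n/l$ and $s=n/l^2$, and note that $s\ge3$ if $\Omega(n)\ge3$ and $n\ne8$.

For the upper bound, each of the left degrees $l$ and $n_0$ yields at most $\alpha_n/2$ polynomials. If $l=p$, both yield all Frobenius compositions. So they account for at most $\alpha_n^*$ elements of $D_n$. Suppose that $n$ has $j\ge1$ divisors $k$ with $l<k\le\sqrt n$. Then $s\ge3$. The integers $k+n/k$ are pairwise distinct and at most
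\[
l+1+\frac n{l+1}\le l+\frac nl+1-\frac{2s}3 .
\]
The other left degrees thus contribute at most $\alpha_nq^{1-2s/3}$ if $j=1$, and at most $\alpha_nq^{2-2s/3}$ in general. This is at most $\alpha_nq^{-s/3}$ if $j=1$ or $s\ge6$. The degrees with $\Omega(n)\ge3$ and $s<6$ are $8,12,16,18,20,27,45,125$, and none of them has $j\ge2$.

For the lower bound, let $t$ be the sum of the three numbers in Corollary~\ref{cor:dom}. Then
\[
\#D_n\ge2\pi_l\pi_{n_0}+q^{n/p-1}-t.
\]
If $l=p\nmid n_0$, then $t=0$ and the right hand side is $\alpha_n^*$. If $n=lp$ with $l<p$, then \eqref{eq:R} gives
\[
\alpha_n-\#D_n\le q^{l-1}+q^{2l-2}/2+q^{p/l+1}\le q^{2l-2}+q^{p/l+1}.
\]
Both exponents are at most $l+p-2-p/3l$, since $p(1-1/3l)\ge l$ and $4p/3l\le p-1$, and the claim follows.

In the remaining cases, $\Omega(n)\ge3$, and we set $Y=q^{2l+s-3}$. If $l<p$, then $2\pi_l\pi_{n_0}=\alpha_n-2q^{l+n_0/p-2}\ge\alpha_n-Y$ and $t\le Y/2+2Y$. If $l=p\mid n_0$, then $2\pi_l\pi_{n_0}+q^{n/p-1}=\alpha_n^*-2\pi_pq^{s-1}$, and
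\begin{equation}\label{eq:loss}
\alpha_n^*-\#D_n\le\pi_pq^{s-1}\bigl(2q^{p-1}+(p-1)^2(q-1)\bigr).
\end{equation}
Since $(p-1)^2\le2^{p-1}$ for all primes $p$, we have in both cases
\[
\alpha_n^*-\#D_n\le4Y=2\alpha_nq^{-(l-1)(s-1)}.
\]
For $s\ge3$ this is at most $\alpha_nq^{-s/3}$. For $n=8$, we have $p=2$, and \eqref{eq:loss} gives the bound $q(q-1)(3q-1)$. This is at most $2q^{10/3}=\alpha_8q^{-2/3}$ for $q=2$ and for $q\ge4$.

(ii) By \eqref{eq:E}, $E_n$ is at most the number of collisions of degree $n$. At most $S_3(n)$ of them are chains. For every $N$, the number of minimal collisions of degree $N$ is $\ll S_2(N)$. For wild types this follows from Theorem~\ref{thm:W} and Lemma~\ref{lem:S}, and for the others from $R(a,b)\le2q^{a+b-2}$. Multiplying by the numbers of choices for $u$ and $v$ in Lemma~\ref{lem:core}, we see that the collisions with a core of degree $N<n$ number $\ll2S_3(n)+S_4(n)\ll S_3(n)$.

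There remain the minimal collisions of degree $n$. Those of wild type number $\ll S_3(n)$, by Theorem~\ref{thm:W}. The type $(1,1,l,n/l)$ occurs only if $l\ne p$, and contributes at most $2q^{\lfloor n/l^2\rfloor+1}\le2q^\theta$. To a type $(1,1,a,b)$ with $a>l$ we assign the factorization $(a,l,b/l)$ if $l\mid b$, and $(b,l,a/l)$ if $l\mid a$. This assignment is injective, and $q^{\lfloor b/a\rfloor+1}$ is at most the corresponding summand of $S_3(n)$. Altogether $E_n\ll S_3(n)+q^\theta\ll q^\theta$, by Lemma~\ref{lem:S}.

For the lower bound, we fix a right degree $m$. By \eqref{eq:E}, $E_n$ is at least the number of separable decompositions $(g,h)$ with $\deg h=m$ whose composition also has a decomposition with another right degree. We first take $m=l_1$. Then all separable $h\in P_{l_1}$ and all separable decomposable $g\in P_{n/l_1}$ qualify. With $j=n/ll_1$, Corollary~\ref{cor:dom}(ii) shows that the number of such $g$ is at least
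\[
\pi_l\pi_j-[l=p][p\mid j]\,\pi_l^2q^{j/p-1}/2\ge\pi_l\pi_j/2,
\]
since $\pi_pq^{j/p-1}\le\pi_j$ for $p\mid j$. Thus $E_n\ge\pi_l\pi_{l_1}\pi_j/2\ge q^{\theta_0}/16$. If $\theta>\theta_0$, then $l\ne p$ and $l^2\nmid n$. Taking $m=l$, we then find $E_n\ge R(l,n/l)\ge q^\theta/2$ from \eqref{eq:R}.
\end{proof}

\begin{corollary}\label{cor:lim}
\begin{enumerate}
\item Fix $q$, and let $n\to\infty$ through multiples of $p$. Then $\#D_n/\alpha_n$ tends to $1-q^{1-p}/2$ along those $n$ with $l=p$, and to $1$ along those with $l<p$.
\item If $l=p$ divides $n\ne p^2$ exactly twice, then $|\#D_n/\alpha_n-1|\le\frac32q^{-1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Both claims follow from part (i) of the Main Theorem. In the first one, $l\le p$ is bounded, and in the second one, $n\ge3l^2$.
\end{proof}

The second claim answers the question in \cite{G09} about a gap of $1+O(q^{-1})$ for $n\ne p^2$. The conjecture in that paper has two parts. The one concerning $n=p^2$ follows from \cite{BGZ}. The other one asserts that $\#D_n/\alpha_n$ has a limit $\delta_q$ along the $n$ that $p$ divides exactly twice. It is made in the context $l=p$, where it holds with $\delta_q=1-q^{1-p}/2$. For odd $p$, the corollary shows that the condition $l=p$ is needed.

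Over $\F_2$, the limit is $3/4$ along all even $n$. According to \cite{G09}, this was stated without proof in \cite{BDN}. The 2009 preprint of \cite{G09} accepts it only when $2$ divides $n$ exactly twice, but some of its tabulated lower bounds for $l=p$ are too large. For example, they give $7/8$ at $q=2$ and $n=6$, where $\#D_6/\alpha_6=12/16$.

\begin{example}
The enumeration reported in \cite{G09} gives, in our normalization, $\#D_{12}=118$, $8404$, and $542536$ for $q=2$, $4$, and $8$. By \eqref{eq:main}, $E_{12}$ equals $18$, $588$, and $12600$, while $q^\theta=q^4$ equals $16$, $256$, and $4096$.
\end{example}

\begin{example}
For large multiples $n$ of $6$, part (ii) of the Main Theorem shows that $\#D_n-\alpha_n^*$ has the order of magnitude of $\pi_3\pi_{n/3}$, which is that of $\alpha_nq^{1-n/6}$. So the constant $3$ in the exponent of part (i) cannot be replaced by any number less than $2$.
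\end{example}

\begin{open}\leavevmode
\begin{itemize}
\item What is the exact value of $E_n$ when $p\mid n$ and $\Omega(n)\ge3$, for example at $n=p^3$? For fixed $n$ and $p$, is it always a polynomial in $q$?
\item Our constant $C$ is effective but very large. What is its best value?
\item Do the minimal collisions of type $(r,d,a,b)$ form a family of dimension at most $b/a+O(\log N)$?
\end{itemize}
\end{open}

\end{document}
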